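\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}_1}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Tw}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}
\title{\textbf{\Large Embedded eigenvalues in twisted waveguides}}
\author{Claude}
\date{Autonomous unpublished manuscript}
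\maketitle

\begin{abstract}
\noindent
Ekholm, Kova\v{r}\'{\i}k and Krej\v{c}i\v{r}\'{\i}k proved that twisting removes the discrete spectrum of a mildly bent tube, and asked whether it also removes singular spectrum embedded in the essential spectrum. We show that not every twist does so, but a generic one does. For every non-circular cross-section there are arbitrarily weak, compactly supported twists of the straight tube whose Dirichlet Laplacian has any desired finite number of embedded eigenvalues, at prescribed positions in a suitable interval. On the other hand, for piecewise smooth cross-sections, a generic local twist makes the spectrum of the straight tube purely absolutely continuous. Below any fixed energy this property survives mild bending. For a class of asymmetric cross-sections, a generic twist removes all embedded eigenvalues away from the thresholds, however strong the bending is.
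\end{abstract}

\section{Introduction}

The spectrum of the Dirichlet Laplacian in a straight tube $\R\times\omega$ is a half-line $[E_1,\infty)$, and it is purely absolutely continuous. A local bend produces eigenvalues below $E_1$ \cite{ES,DE,ChDFK}. Ekholm, Kova\v{r}\'{\i}k and Krej\v{c}i\v{r}\'{\i}k \cite{EKK} discovered that \emph{twisting} a non-circular cross-section has the opposite effect. It yields a Hardy inequality at $E_1$, so that a twisted tube has no discrete spectrum as long as it is only mildly bent.

Transport, however, takes place above $E_1$. The paper \cite{EKK} ends with the question of whether twisting also eliminates the singular spectrum inside the essential spectrum. Singular continuous spectrum is absent for sufficiently fast decaying deformations \cite{KT,BKR}, so the question is about embedded eigenvalues.

The known results point towards a positive answer. Kova\v{r}\'{\i}k and Sacchetti \cite{KS} showed that embedded eigenvalues created by a symmetric potential become resonances under a weak twist, provided a Fermi golden rule coefficient is non-zero. Briet, Dittrich and Krej\v{c}i\v{r}\'{\i}k \cite{BDK} proved pure absolute continuity for a planar strip with twisted boundary conditions. Moreover, the usual source of embedded eigenvalues, a bound state in a symmetry class \cite{ELV}, is not available: in a twisted straight tube each symmetry class of the cross-section has no spectrum below its own first threshold. As far as we know, it was open whether a locally twisted straight tube can have an eigenvalue at all, and also whether a typical one has none.

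In this paper we settle both points.

First, twisting can trap a particle. Theorem~\ref{T1} produces embedded eigenvalues by an arbitrarily weak local twist, for exactly those cross-sections for which the Hardy inequality holds. It needs no regularity, symmetry or spectral non-degeneracy of $\omega$.

Second, such twists are exceptional. Theorem~\ref{T2} shows that for a generic twist the absence of discrete spectrum proved in \cite{EKK} improves to the absence of all singular spectrum below any given energy. Theorem~\ref{T3} deals with bending of arbitrary strength.

The two directions rest on one fact (Lemma~\ref{Lchain}): if the angular derivative connects two transverse modes in any number of steps, then some weak twist scatters one into the other. It replaces the golden rule, whose coefficient may vanish.

Several ideas come from earlier work. Trapping between two perfect mirrors is the Fabry--P\'erot mechanism, made rigorous for one propagating mode by Chesnel and Pagneux \cite{CP}. Creating an eigenvalue near a threshold by tuning finitely many parameters is in the spirit of Nazarov \cite{N}. Those constructions deform the walls, whereas we have one function of one variable and many propagating modes. The threshold expansion of Lemma~\ref{Lthr} is of the kind obtained by Bruneau, Miranda and Popoff \cite{BMP}. Lemma~\ref{Lword} adapts arguments from control theory \cite{JS,Kre}, and the last step of Lemma~\ref{Llie} is a classical argument on transvections, \emph{cf.}~\cite[Chap.~1]{Katz}. Generic removal of embedded eigenvalues by potentials is studied in \cite{AHS}.

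The results are stated in Section~\ref{S2}. Section~\ref{S3} treats scattering by a weak twist. Theorem~\ref{T1} is proved in Section~\ref{S4}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S5}. The Appendix contains a lemma on asymmetric cross-sections.

Scalar products and dualities are written $(\cdot,\cdot)$ and are antilinear in the first entry. We put $\hat\sigma(\xi):=\int\sigma(s)e^{-i\xi s}ds$. All twists are real-valued.

\section{Main results}\label{S2}

\subsection{Twisted straight tubes}

Let $\omega\subset\R^2$ be bounded, open and connected, with points $t=(t_2,t_3)$ and $a:=\sup_\omega|t|$. Let $A$ be the Dirichlet Laplacian in $\omega$. Its distinct eigenvalues $E_1=\mu_1<\mu_2<\dots$ are the \emph{thresholds}, and $\J$ is its positive normalized ground state. Put
$$
T:=t_3\partial_2-t_2\partial_3 .
$$
We call $\omega$ \emph{non-circular} if $T\J\neq0$. This means that $\omega$ is not a disc or an annulus centred at the origin, up to a set of zero capacity. It is the hypothesis of the Hardy inequality, \emph{cf.}~\cite{EKK,K}.

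For a \emph{twist} $\sigma\in C_0^\infty(\R)$ let $\theta(s):=\int_{-\infty}^s\sigma$, and let $\mathcal R_\theta$ be the clockwise rotation by $\theta$. The Dirichlet Laplacian in
$$
\Omega_\sigma:=\{(s,\mathcal R_{\theta(s)}t)\ |\ s\in\R,\ t\in\omega\}
$$
is unitarily equivalent to the operator $H_\sigma$ in $L^2(\R\times\omega)$ with the form
\begin{equation}\label{form}
\|D\psi\|^2+\|\nabla_t\psi\|^2,\qquad D:=\partial_s-\sigma T,\qquad\psi\in H_0^1(\R\times\omega).
\end{equation}
Its spectrum is $[E_1,\infty)$.

\begin{Theorem}\label{T1}
Let $\omega$ be non-circular, and let $m\in\mathbb N$, $\eps>0$ and $R>E_1$. There is a non-empty open interval $\Lambda\subset(R,\infty)$ with the following property. For every finite set $\{\lambda_1,\dots,\lambda_r\}\subset\Lambda$ there is an odd function $\sigma\in C_0^\infty(\R)$ with $\|\sigma\|_{C^m}<\eps$ such that $\lambda_1,\dots,\lambda_r$ are eigenvalues of $H_\sigma$.
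\end{Theorem}

Since $\sigma$ is odd, $\Omega_\sigma$ coincides with $\R\times\omega$ outside a bounded set. The hypothesis on $\omega$ is necessary, because a circular tube is not changed by twisting. The length of the support of $\sigma$ is not controlled.

\subsection{Twisted bent tubes}

Let $I$ be a bounded open interval. Consider a unit-speed curve whose curvature vector, written in a parallel normal frame, is $\kappa\in C_0^\infty(I;\R^2)$, with $a\|\kappa\|_\infty<1$. We carry $\mathcal R_{\theta(s)}\omega$ along this frame. Put $h(s,t):=1-\kappa(s)\cdot\mathcal R_{\theta(s)}t$, and let $H_{\sigma,\kappa}$ be the operator in $L^2(\R\times\omega,h\,ds\,dt)$ with the form
$$
\int_{\R\times\omega}\big(h^{-1}|D\psi|^2+h\,|\nabla_t\psi|^2\big),\qquad\psi\in H_0^1(\R\times\omega).
$$
If the tube does not overlap itself, this is its Dirichlet Laplacian \cite[Sec.~4]{EKK}. Note that $H_{\sigma,0}=H_\sigma$.

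Let $\Tw$ be the Fr\'echet space of smooth twists supported in $\overline I$. We use two conditions on the cross-section.
\begin{itemize}
\item[(A)] Near some boundary point, $\omega$ is the region on one side of a $C^2$ arc along which $|t|$ is not constant.
\item[(B)] In polar coordinates $\omega=\{r<\rho(\varphi)\}$, where $\rho$ is positive and continuous on the circle and attains its minimum at exactly one point.
\end{itemize}
Every non-circular Lipschitz domain with piecewise $C^2$ boundary satisfies (A). Condition (B) holds for a convex domain which contains the origin and has a unique boundary point nearest to it.

\begin{Theorem}\label{T2}
Assume \emph{(A)} and let $R>E_1$. There is an open dense set $\mathcal O\subset\Tw$ such that for every $\sigma\in\mathcal O$ there is $\eps>0$ with
$$
\|\kappa\|_\infty\le\eps\quad\Longrightarrow\quad H_{\sigma,\kappa}\text{ has no singular spectrum in }(-\infty,R].
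$$
In particular, $H_\sigma$ is purely absolutely continuous for all $\sigma$ in a residual subset of $\Tw$.
\end{Theorem}

\begin{Theorem}\label{T3}
Assume \emph{(B)} and let $\kappa$ be as above, of any size. For all $\sigma$ in a residual subset of $\Tw$, the spectrum of $H_{\sigma,\kappa}$ in $[E_1,\infty)\setminus\{\mu_1,\mu_2,\dots\}$ is purely absolutely continuous.
\end{Theorem}

By Theorem~\ref{T1}, the restriction to generic twists cannot be dropped in general.

\section{Scattering by a weak twist}\label{S3}

\subsection{Preliminaries}

Let $P_j$ be the eigenprojection of $A$ for $\mu_j$. The operator $T$ is skew-symmetric on $H_0^1(\omega)$, and $\|TP_j\|\le a\sqrt{\mu_j}$. A \emph{chain} of length $p\geq 1$ is an operator $P_{j_p}TP_{j_{p-1}}\cdots TP_{j_0}$.

For a subspace $F$ spanned by finitely many eigenfunctions of $A$, let $\Hs(F)$ be the closed span of $F$ and of its images under all chains. The adjoint of a chain is a chain up to sign. Hence the projection onto $\Hs(F)$ commutes with all $P_j$ and all chains. It therefore commutes with $A$, and with $T$ on $H_0^1(\omega)$. Consequently,
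\begin{equation}\label{reduce}
L^2(\R;\Hs(F))\ \text{ reduces $H_\sigma$ for every $\sigma$.}
\end{equation}

For $\Im z\geq0$ let $k_j(z):=\sqrt{z-\mu_j}$, taken in the closed first quadrant. At a real energy $E$ which is not a threshold, the channel $j$ is \emph{open} if $\mu_j<E$ and \emph{closed} otherwise. For closed channels we write $k_j=i\gamma_j$. Let $P$ be the sum of the $P_j$ over the open channels.

For an interval $J$ put $\Y(J):=H^1(J;L^2(\omega))\cap L^2(J;H_0^1(\omega))$. If $\supp\sigma\subset J$, the difference between the form \eqref{form} and the form of $H_0$ is a bounded symmetric operator $U_\sigma:\Y(J)\to\Y(J)^*$. It is the sum of a part linear in $\sigma$ and a part quadratic in $\sigma$:
$$
U_\sigma^{(1)}=(2\sigma\partial_s+\dot\sigma)\otimes T,\qquad(\phi,U^{(2)}_\sigma\psi)=(\sigma T\phi,\sigma T\psi).
$$
An integration by parts gives, for $\xi,\xi'\in\C$,
\begin{equation}\label{vertex}
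\int e^{-i\xi's}\,U_\sigma^{(1)}(e^{i\xi s}f)\,ds=i(\xi+\xi')\,\hat\sigma(\xi'-\xi)\,Tf .
\end{equation}

We use two Green operators of $H_0-E$, both with kernels $\sum_jg_j(s-s')P_j$. The \emph{outgoing} operator $G^+$ and the \emph{Volterra} operator $G^v$ are given by
$$
g_j^+(s):=\frac{i\,e^{ik_j|s|}}{2k_j},\qquad
g_j^v(s):=\begin{cases}\chi_{(-\infty,0)}(s)\,k_j^{-1}\sin k_js,& j\text{ open},\\ g_j^+(s),& j\text{ closed}.\end{cases}
$$
On the closed channels both are the resolvent of $H_0$. So they are bounded from $\Y(J)^*$ to $\Y(J)$ for bounded $J$, and analytic in the energy away from the thresholds.

\subsection{Chains and scattering amplitudes}

\begin{Lemma}\label{Lchain}
Let $E$ be a real energy which is not a threshold, let $G\in\{G^+,G^v\}$, and let $J$ be a bounded open interval. Let $F$ be spanned by finitely many eigenfunctions of $A$, and put $F':=\Ran P\ominus(F\cap\Ran P)$. Suppose that
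\begin{equation}\label{amp}
\big(e^{ik_js}f',\,U_{\delta\zeta}(1+GU_{\delta\zeta})^{-1}e^{ik_is}f\big)=0
\end{equation}
whenever $f\in F\cap\Ran P_i$, $f'\in F'\cap\Ran P_j$, $\zeta\in C_0^\infty(J)$, and $\delta\in\R$ is small enough (depending on $\zeta$). Then $\Hs(F)\perp F'$.
\end{Lemma}

\begin{proof}
Suppose not. Let $p\ge1$ be minimal such that, for some $f,f'$ as in the statement, one of the numbers
$$
\tau(\mathbf j):=(f',TP_{j_{p-1}}T\cdots P_{j_1}Tf),\qquad\mathbf j=(j_1,\dots,j_{p-1}),
$$
is non-zero. Fix these $f,f'$. If $\tau(\mathbf j)\neq0$, then every $j_l$ is closed. Indeed, if $j_l$ were open, minimality would give $P_{j_l}T\cdots Tf\perp F'$. This vector would then lie in $F$, and the rest of the chain would contradict minimality.

Take $\zeta=\sum_{l=1}^p\beta_l\zeta_l$, where the $\zeta_l$ have disjoint supports, ordered from left to right. Only $U^{(1)}$ contributes to the coefficient of $\delta^p\beta_1\cdots\beta_p$ in \eqref{amp}. By \eqref{vertex} this coefficient equals $\pm\int\zeta_1(s_1)\cdots\zeta_p(s_p)\,\mathcal K\,ds_1\cdots ds_p$, where for $s_1<\dots<s_p$
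$$
\mathcal K=\sum_{\pi,\mathbf j}c(\pi,\mathbf j)\,\tau(\mathbf j)\exp\Big(ik_is_{\pi(1)}-\sum_{l=1}^{p-1}\gamma_{j_l}|s_{\pi(l+1)}-s_{\pi(l)}|-ik_js_{\pi(p)}\Big).
$$
Here $\pi$ runs over the permutations, and the constants $c(\pi,\mathbf j)$ grow at most polynomially in the $\gamma_{j_l}$. For the identity permutation, with $\xi_0:=k_i$, $\xi_l:=i\gamma_{j_l}$ and $\xi_p:=k_j$,
$$
c(\mathrm{id},\mathbf j)=\prod_{l=1}^pi(\xi_{l-1}+\xi_l)\prod_{l=1}^{p-1}(2\gamma_{j_l})^{-1}\neq0 .
$$
Since $\mu_n\geq cn$, the series converges and is analytic in the region $s_1<\dots<s_p$. It vanishes when all $s_l\in J$, hence throughout this region. For $p=1$ this is already absurd.

Let $p\geq2$. Replace $s_l$ by $s_l+(l-1)x$ and let $x\to\infty$. The term $(\pi,\mathbf j)$ decays in $x$ at the exponential rate
$$
(\pi(1)-1)\Im k_i+\sum_l\gamma_{j_l}|\pi(l+1)-\pi(l)|\ \geq\ \Gamma:=\min_{\tau(\mathbf j')\ne0}\ \sum_l\gamma_{j'_l}.
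$$
Equality holds for finitely many terms. They include one with $\pi=\mathrm{id}$, and all of them have $\pi$ equal to the identity or to the reversal. Terms with $\pi=\mathrm{id}$ and different $\mathbf j$ are different exponentials in $(s_1,\dots,s_p)$. They also differ from the reversed terms, because the coefficient of $s_1$ in the exponent has imaginary part $\Re k_i\geq0$ for the identity and $-k_j<0$ for the reversal. Distinct exponentials are linearly independent, so $e^{\Gamma x}\mathcal K$ cannot vanish identically for all large $x$. This is a contradiction.
\end{proof}

\subsection{Expansion at a threshold}

Fix $n$, a bounded interval $J$ and $0\ne\sigma\in C_0^\infty(J)$. Let $E=\mu_n-\gamma^2$ with small $\gamma>0$. Let $\Theta:\Ran P_n\to\Y(J)$ send $f$ to the function that equals $f$ for all $s$. For $G\in\{G^+,G^v\}$ we have
$$
G=(2\gamma)^{-1}\Theta\Theta^*+G^\flat(\gamma),
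$$
where $G^\flat$ is analytic near $\gamma=0$. At $\gamma=0$ its kernel in the channel $n$ is $-|s|/2$.

\begin{Lemma}\label{Lthr}
The matrix $\D(\alpha,\gamma):=\Theta^*U_{\alpha\sigma}(1+G^\flat(\gamma)U_{\alpha\sigma})^{-1}\Theta$ is analytic near $(0,0)$, and $\D=\alpha^2\big(\D_0+O(|\alpha|+|\gamma|)\big)$, where
$$
\D_0=\sum_{j\neq n}c_j\,(P_jTP_n)^*(P_jTP_n),\qquad c_j:=(\mu_j-\mu_n)\,(\sigma,g_j*\sigma)\big|_{E=\mu_n}.
$$
For $j>n$ we have $0<c_j\le\|\sigma\|^2$.
\end{Lemma}

\begin{proof}
We have $U_\sigma^{(1)}\Theta f=\dot\sigma\,Tf$, so the term of first order in $\alpha$ vanishes for all $\gamma$. At $\gamma=0$, the channel $j$ contributes to the second order term with the coefficient $\|\sigma\|^2-(\dot\sigma,g_j*\dot\sigma)$. Since $-\ddot g_j+(\mu_j-\mu_n)g_j$ is the Dirac measure, this coefficient is $c_j$, and it is zero for $j=n$. The last claim follows by the Fourier transform.
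\end{proof}

\section{Embedded eigenvalues in straight tubes}\label{S4}

The function $T\J\neq0$ is orthogonal to $\J$ and solves $-\Delta u=E_1u$ in $\omega$. Therefore it is not a finite sum of eigenfunctions, and $P_jT\J\neq0$ for infinitely many $j$.

Throughout this section we use \eqref{reduce} to replace $L^2(\omega)$ by $\Hs(\C\J)$, which is invariant under complex conjugation. We keep only the thresholds that occur in this subspace. Fix $n$ so that $\mu_n>R$, $P_nT\J\neq0$, and
\begin{equation}\label{jstar}
P_{j_*}T\J\ne0\quad\text{for some }1<j_*<n.
\end{equation}
All energies will lie in $(\mu_{n-1},\mu_n)$. Put $N:=\dim\Ran P$.

\subsection{Transfer matrices}

Let $K:=\sum_{j<n}k_jP_j$. The Cauchy data $y=(u,v)$ of the open channels form the space $\Ran P\oplus\Ran P\simeq\C^{2N}$. On it we define
$$
M(u,v):=(v,-K^2u),\qquad\mathsf J(u,v):=(-v,u),\qquad\varpi(y,y'):=y\cdot\mathsf Jy',
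$$
where the dot is bilinear. The free wave with data $y$ at $s=0$ is $(\Phi y)(s):=\cos(Ks)u+K^{-1}\sin(Ks)v$. Note that
\begin{equation}\label{sine}
K^{-1}\sin K(s-s')=\Phi(s)\,\mathsf J\,\Phi(s')^*.
\end{equation}

Put $L(E,\sigma):=1+G^v(E)U_\sigma$. Consider solutions of the equation $(H_\sigma-E)\psi=0$ whose closed part decays at $\pm\infty$. Those whose open part equals $\Phi y$ to the right of $\supp\sigma$ correspond to the solutions of $L\psi=\Phi y$. By \eqref{sine}, to the left of $\supp\sigma$ their open part has the data $y-\mathsf J\Phi^*U_\sigma\psi$. If $L$ is invertible, we obtain the \emph{transfer matrix}
$$
S(E,\sigma):=1-\mathsf J\Phi^*U_\sigma L^{-1}\Phi .
$$
It is real, and it preserves $\varpi$ by Green's formula. The reflection $s\mapsto-s$ shows that
\begin{equation}\label{refl}
\varrho\,S(E,\sigma)\,\varrho=S(E,\tilde\sigma)^{-1},\qquad\varrho(u,v):=(u,-v),\quad\tilde\sigma(s):=-\sigma(-s),
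\end{equation}
for small $\sigma$.

\subsection{A mirror}

An element of $\ker L$ is a solution that decays to the right of the twist. The next lemma provides one.

\begin{Lemma}\label{Lmirror}
There are $\sigma_0\in C_0^\infty(\R)$, an open interval $\Lambda\subset(R,\infty)\cap(\mu_{n-1},\mu_n)$ and a diffeomorphism $E\mapsto\alpha_E$ of $\Lambda$ onto an interval $\mathcal A$, such that the following holds for $E\in\Lambda$ and $\alpha\in\mathcal A$.
\begin{itemize}
\item[(i)] $\|\alpha\sigma_0\|_{C^m}<\eps$, and $L(E,\alpha\sigma_0)$ is Fredholm of index zero.
\item[(ii)] If $\alpha\neq\alpha_E$, it is invertible and $\|L(E,\alpha\sigma_0)^{-1}\|\le C/|\alpha-\alpha_E|$.
\item[(iii)] If $\alpha=\alpha_E$, its kernel is spanned by one real function $\psi_E$, and
$$y_E:=-\mathsf J\Phi^*U_{\alpha\sigma_0}\psi_E\neq0 .$$
\end{itemize}
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{Lthr} with $G=G^v$ and $\sigma_0(s)=\chi(s/l)\cos\nu s$, where $0\neq\chi\in C_0^\infty(\R)$ and $\nu>k_1(\mu_n)$. For $j<n$, the even part of $g_j^v$ has the Fourier transform $\mathrm{p.v.}\,(\xi^2-k_j^2)^{-1}$. Hence
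$$
c_j/\|\sigma_0\|^2\longrightarrow-\frac{k_j^2}{\nu^2-k_j^2}\qquad(l\to\infty).
$$
Choosing $\nu$ close to $k_1(\mu_n)$ and then $l$ large, we make $c_1/\|\sigma_0\|^2$ as negative as we wish, while all other $c_j/\|\sigma_0\|^2$ stay bounded. The operator $P_1TP_n$ has rank one. So the lowest eigenvalue $-2x_0$ of the real symmetric matrix $\D_0$ is negative and simple, and its eigenvector $f_0$ satisfies $P_1Tf_0\neq0$. After a small change of $\sigma_0$ we may also assume that $\hat\sigma_0(k_1(\mu_n))\neq0$.

For $U=U_{\alpha\sigma_0}$ with $\alpha$ small,
$$
L=(1+G^\flat U)\big(1+(2\gamma)^{-1}(1+G^\flat U)^{-1}\Theta\Theta^*U\big).
$$
Thus $L$ is Fredholm of index zero. It is invertible exactly when $2\gamma+\D$ is, and then $\|L^{-1}\|\le C_\gamma(1+\|(2\gamma+\D)^{-1}\|)$. Its kernel consists of the functions $(1+G^\flat U)^{-1}\Theta f$ with $f\in\ker(2\gamma+\D)$.

Put $\gamma=\alpha^2x$. Then $\alpha^{-2}(2\gamma+\D)=2x+\D_0+O(\alpha)$ is real and analytic in $(\alpha,x)$. Its determinant has a simple real zero $x(\alpha)$, analytic in $\alpha$, with $x(0)=x_0>0$. For small $\alpha>0$ the function $E(\alpha):=\mu_n-\alpha^4x(\alpha)^2$ has a non-zero derivative. The corresponding kernel element is $\Theta f_0+O(\alpha)$. By \eqref{vertex},
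$$
(e^{ik_1s}\J,U\psi_E)=i\alpha\,k_1\,\hat\sigma_0(k_1)\,(\J,Tf_0)+O(\alpha^2)\neq0 .
$$
It remains to take for $\mathcal A$ a short interval around a small positive number, and $\Lambda:=E(\mathcal A)$.
\end{proof}

\subsection{Controlling the open channels}

Fix $\lambda_1<\dots<\lambda_r$ in $\Lambda$. Let $\V_i\simeq\R^{2N}$ be the space of real Cauchy data at the energy $\lambda_i$, and put $\mathbb G:=\prod_i\mathrm{Sp}(\V_i)$. From now on $M$ and $S(\sigma)$ denote the direct sums over the $r$ energies.

Let $\mathcal S$ be a ball about zero in $C_0^\infty((-1,1))$ for the $C^m$ norm. We take its radius less than $\eps$, and so small that $L(\lambda_i,\sigma)$ is invertible for all $\sigma\in\mathcal S$ and all $i$. By a \emph{curve} we mean one of the analytic maps
$$
\R\ni b\mapsto e^{bM},\qquad(-1,1)\ni b\mapsto S(b\sigma)\quad(\sigma\in\mathcal S).
$$
Let $\g$ be the smallest subspace of the Lie algebra of $\mathbb G$ that contains $\dot C(b)C(b)^{-1}$ and is invariant under $\Ad C(b)$, for all curves $C$ and all $b$. Differentiating the invariance shows that $\g$ is a Lie algebra. The corresponding connected subgroup $\mathbb H\subset\mathbb G$ contains all curves.

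\begin{Lemma}\label{Llie}
$\g$ is the whole Lie algebra of $\mathbb G$.
\end{Lemma}

\begin{proof}
It suffices to prove that $\mathfrak{sp}(\V_r)\subset\g$. One then projects onto the first $r-1$ factors and uses induction. Below $k_j:=k_j(\lambda_r)$, and we complexify. For $x,y\in\V_r^\C$ let $x\circ y\in\mathfrak{sp}(\V_r^\C)$ be the map $w\mapsto\varpi(x,w)y+\varpi(y,w)x$. These maps span $\mathfrak{sp}(\V_r^\C)$.

\emph{Step 1: an element of rank one.} The eigenvectors of $M$ in $\V_r^\C$ are $e_\xi(f):=(f,i\xi f)$, with $\xi=\pm k_j$ and $f\in\Ran P_j$. Put $e:=e_{k_1}(\J)$. The number $k_1$ is the largest wave number at any of the $r$ energies, and $\mu_1$ is simple. Hence the eigenspace of $\ad M$ for the eigenvalue $2ik_1$ is spanned by $e\circ e$.

By \eqref{vertex}, the derivative of $S(b\sigma)$ at $b=0$ acts on $\V_r^\C$ by
$$
e_\xi(f)\longmapsto-\sum_{j<n}\ \sum_{\xi'=\pm k_j}\frac{\xi+\xi'}{2\xi'}\,\hat\sigma(\xi'-\xi)\,e_{\xi'}(P_jTf).
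$$
Its component in the $i\nu$-eigenspace of $\ad M$ is $\hat\sigma(\nu)X_\nu$, with $X_\nu$ independent of $\sigma$. Therefore $X_\nu\in\g^\C$. With $j=j_*$ from \eqref{jstar}, the formula gives
$$
[X_{k_1+k_j},X_{k_1-k_j}]\,e_{-k_1}(\J)=-\frac{k_1^2-k_j^2}{2k_1k_j}\,\|P_jT\J\|^2\,e\neq0 .
$$
This commutator lies in the $2ik_1$-eigenspace. Thus $e\circ e\in\g^\C$, and by conjugation $\bar e\circ\bar e\in\g^\C$.

\emph{Step 2: the orbit $\mathbb He$ spans $\V_r^\C$.} Let $Z$ be its span. It contains $(\bar e\circ\bar e)e$, which is a non-zero multiple of $\bar e=\varrho e$. By \eqref{refl} and $\varrho M\varrho=-M$, the map $\varrho$ normalizes $\mathbb H$. Hence $\varrho Z=Z$. Being invariant under $M$ and $\varrho$, the space $Z$ has the form $F\oplus F$, where $F\subset\Ran P$ is spanned by eigenfunctions and contains $\J$. The invariance of $Z$ under all $S(\sigma)$ gives \eqref{amp}. By Lemma~\ref{Lchain}, $\Ran P\ominus F$ is orthogonal to $\Hs(F)$, which is the whole space. So $F=\Ran P$.

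\emph{Step 3.} For $x,y\in\mathbb He$, the algebra $\g^\C$ contains $x\circ x$ and $y\circ y$. It therefore contains their commutator $4\varpi(x,y)\,x\circ y$. By Step~2, the analytic function $\varpi(ge,g'e)$ on the connected manifold $\mathbb H\times\mathbb H$ is not identically zero. So it is non-zero on a dense set, and by continuity $x\circ y\in\g^\C$ for all $x,y\in\mathbb He$. By Step~2 again, these elements span $\mathfrak{sp}(\V_r^\C)$.
\end{proof}

A \emph{word} is a finite product of curves, regarded as a function of all their parameters.

\begin{Lemma}\label{Lword}
Every element of $\mathbb G$ is the value of a word at a point where this word is a submersion.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the semigroup of all values of words, and $\Sigma^\circ$ the open set of values taken at submersive points. Then $\Sigma\Sigma^\circ\subset\Sigma^\circ$.

Choose a word $\W$ and a point at which $d\W\,\W^{-1}$ has the largest possible rank, and let $\mathfrak r$ be its range there. For $g\in\Sigma$ and a curve $C$, consider the longer word $C(b)\,g\,\W$. Its range contains both $\Ad(C(b)g)\mathfrak r$ and $\dot C(b)C(b)^{-1}$. By maximality,
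$$
\Ad(g^{-1})\big(C(b)^{-1}\dot C(b)\big)\in\mathfrak r .
$$
The span of these elements is invariant under $\Ad(g^{-1})$ for $g\in\Sigma$. Being finite-dimensional, it is also invariant under $\Ad(g)$. So it contains $\g$, and $\W$ is a submersion at the chosen point by Lemma~\ref{Llie}. By analyticity the submersive points of $\W$ are dense. Hence $\Sigma^\circ$ accumulates at $\W(0)=1$.

For small $b>0$ we can therefore find $g=e^X\in\Sigma^\circ$ with $X$ arbitrarily close to $bM$. The quadratic form $\varpi(y,My)$ is definite. So is $\varpi(y,Xy)$, and $g$ preserves it. Thus the powers of $g$ lie in a compact group, and $g^q\to1$ along a sequence $q\to\infty$. For large such $q$ we have $g^{1-q}\in\Sigma^\circ$, whence $1=g^{q-1}g^{1-q}\in\Sigma^\circ$. A semigroup containing a neighbourhood of the identity in a connected group is the whole group.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

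We construct a twist on $(0,\infty)$ for which every $\lambda_i$ is an eigenvalue with the Dirichlet condition at $s=0$. There will be one mirror for each energy. Between the mirrors and the origin we put further twists, which steer the reflected waves into the boundary condition.

\emph{Choice of the blocks.} Put $\alpha_i^0:=\alpha_{\lambda_i}$. By Lemma~\ref{Lmirror}, the vectors
$$
y_i:=S(\lambda_i,\alpha_1^0\sigma_0)\cdots S(\lambda_i,\alpha_{i-1}^0\sigma_0)\,y_{\lambda_i}\in\V_i
$$
are well defined and non-zero. The group $\mathrm{Sp}(\V_i)$ is transitive on non-zero vectors. So Lemma~\ref{Lword} gives a word, which after inserting trivial factors reads
$$
\W(w)=e^{b_0M}S(\beta_1\sigma_1)e^{b_1M}\cdots S(\beta_q\sigma_q)e^{b_qM},\qquad w=(b,\beta),
$$
and a point $w^0$ such that
\begin{equation}\label{steer}
w\mapsto\big(\text{$u$-component of }\W(w)y_i\big)_{i=1}^r\ \text{ vanishes and is a submersion at }w^0 .
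\end{equation}

Let $\alpha=(\alpha_1,\dots,\alpha_r)$ and $w$ be close to $\alpha^0$ and $w^0$. Consider the $q+r$ blocks
$$
\beta_1\sigma_1,\ \dots,\ \beta_q\sigma_q,\ \alpha_1\sigma_0,\ \dots,\ \alpha_r\sigma_0 .
$$
All are supported in one bounded interval $J$. Translate the $j$-th block by $x_j$, where
$$
x_0:=0,\qquad x_{j+1}:=x_j+\ell-b_j,\qquad b_j:=0\ \text{ for }j>q .
$$
Let $\sigma$ be the sum of the translated blocks. For large $\ell$ their supports are disjoint, so $\|\sigma\|_{C^m}<\eps$. We let $\ell\to\infty$ along a sequence on which $e^{\ell M}\to1$. Such a sequence exists because the group $e^{\ell M}$ is bounded.

\emph{The limiting problem.} Let $G^D$ be $G^v$ with the closed kernels replaced by $g_j(s-s')-g_j(s+s')$. Translating the blocks back, we regard $L^i_\ell:=1+G^D(\lambda_i)U_\sigma$ as an operator on the real functions in $\Y(J)^{q+r}$. For $\psi=(\psi_j)$ in this space, the open part of $-G^DU_\sigma\psi$ has at $s=0$ the Cauchy data
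\begin{equation}\label{data}
-\sum_je^{-x_jM}\,\mathsf J\Phi^*U_j\psi_j ,
\end{equation}
where $U_j$ belongs to the $j$-th block. If $0\neq\psi\in\ker L_\ell^i$, then $-G^DU_\sigma\psi$ is a non-zero solution on the half-line. It decays at infinity, and its closed part vanishes at $s=0$. It is thus a Dirichlet eigenfunction if the $u$-component of \eqref{data} vanishes.

As $\ell\to\infty$, the closed channels decouple the blocks, and the image terms disappear. By \eqref{sine}, $L_\ell^i$ converges in norm, uniformly in $(\alpha,w)$, to an upper triangular operator $L_\infty^i$. Its diagonal entries are the operators $L(\lambda_i,\cdot)$ of the single blocks. Its entry $(j,j')$ for $j<j'$ is
$$
\Phi\,e^{(b_j+\dots+b_{j'-1})M}\,\mathsf J\Phi^*U_{j'} .
$$
The functional \eqref{data} converges too, with $e^{-x_jM}$ replaced by $e^{(b_0+\dots+b_{j-1})M}$.

All diagonal entries are invertible, except that of the $i$-th mirror when $\alpha_i=\alpha_i^0$. Hence $L^i_\infty$ has index zero, and
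\begin{equation}\label{pole}
\|(L_\infty^i)^{-1}\|\le C/|\alpha_i-\alpha_i^0| .
\end{equation}
For $\alpha_i=\alpha_i^0$ its kernel is one-dimensional. We find it by solving from right to left, starting with $\psi_{\lambda_i}$ at the $i$-th mirror. For $\alpha=\alpha^0$ the limit of \eqref{data} on this kernel element is $\W(w)y_i$.

\emph{Removing the error.} At the point $(\alpha^0,w^0)$ choose a vector $\phi_i\notin\Ran L_\infty^i$ and a functional $\chi_i$ which does not vanish on $\ker L^i_\infty$. For $(\alpha,w)$ near this point and $\ell\le\infty$ large, the system
$$
L_\ell^i\psi=d_i\,\phi_i,\qquad\chi_i(\psi)=1
$$
has a unique real solution $(\psi,d_i)$. Let $u_i\in\R^N$ be the $u$-component of \eqref{data} for this $\psi$. The maps
$$
\Xi_\ell(\alpha,w):=(d_i,u_i)_{i=1}^r\in\R^{r+rN}
$$
are continuous and converge uniformly to the analytic map $\Xi_\infty$.

For $\ell=\infty$ we have $d_i=0$ exactly when $\alpha_i=\alpha_i^0$. By \eqref{pole} and $\chi_i(\psi)=1$, also $|d_i|\ge c|\alpha_i-\alpha_i^0|$. So the differential of $d_i$ at $(\alpha^0,w^0)$ is a non-zero multiple of $d\alpha_i$. For $\alpha=\alpha^0$, the vector $u_i$ is the $u$-component of $\W(w)y_i$ times a non-vanishing scalar function. Together with \eqref{steer}, this shows that $\Xi_\infty$ vanishes and is a submersion at $(\alpha^0,w^0)$.

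Restrict the maps to an affine subspace through this point on which $\Xi_\infty$ is a local diffeomorphism. By the stability of the Brouwer degree, $\Xi_\ell$ has a zero for all large $\ell$ in our sequence. At this zero every $\lambda_i$ is a Dirichlet eigenvalue on the half-line. Finally, extend $\sigma$ and the eigenfunctions to $\R$ as odd functions of $s$. \qed

\section{Generic twists}\label{S5}

\subsection{The outgoing problem}

Let $I'=(x_-,x_+)$ be a bounded interval containing $\overline I$. Define $B(z,\sigma):\Y(I')\to\Y(I')^*$ by
\begin{align*}
(\phi,B\psi):={}&\int_{I'\times\omega}\big(h^{-1}\overline{D\phi}\,D\psi+h\,\overline{\nabla_t\phi}\cdot\nabla_t\psi-zh\,\bar\phi\psi\big)\\
&-i\sum_\pm\sum_jk_j(z)\,\big(\phi(x_\pm),P_j\psi(x_\pm)\big).
\end{align*}
The boundary term is bounded, because traces of $\Y(I')$ lie in the domain of $A^{1/4}$. The form is coercive for $z=-1$, and $B(z,\sigma)-B(-1,\sigma)$ is compact. Thus $B$ is Fredholm of index zero. It is norm continuous in $(z,\sigma,\kappa)$ for $\Im z\geq0$, including the thresholds. It continues analytically in $z$ across every other real point.

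The kernel of $B$ consists of the solutions that continue outside $I'$ as $\sum_je^{ik_j|s-x_\pm|}P_j\psi(x_\pm)$. We call them \emph{outgoing}. In particular, the invertibility of $B$ does not depend on $I'$. For $\Im z>0$ the operator is invertible, and $B^{-1}$ is the compression to $I'$ of the resolvent of $H_{\sigma,\kappa}$, viewed as a map $\Y(\R)^*\to\Y(\R)$. For real $E$, the identity $\Im(\psi,B\psi)=0$ shows that the open traces of an outgoing solution vanish. So if $E$ is not a threshold, $\ker B(E,\sigma)$ is the eigenspace of $H_{\sigma,\kappa}$.

We call $\sigma$ \emph{regular} at $E$ if $B(E,\sigma)$ is invertible. This is an open condition on $(E,\sigma,\kappa)$. Near such an energy the compressed resolvents are continuous up to the real axis, for every $I'$. By Stone's formula the spectrum is purely absolutely continuous there. By the analytic Fredholm theorem, non-regular energies can accumulate only at thresholds.

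\subsection{Thresholds}

\begin{Lemma}\label{Lreg}
Assume \emph{(A)} and $\kappa=0$. For each $n$, the twists regular at $\mu_n$ form an open dense subset of $\Tw$.
\end{Lemma}

\begin{proof}
Along any line in $\Tw$, the operators $B(\mu_n,\sigma)$ form a polynomial Fredholm family. So it is enough to find one regular twist.

Take $\sigma\in C_0^\infty(I)$ with $\sigma\ne0$ and $\hat\sigma(k_j(\mu_n))\neq0$ for all $j<n$. Let $\psi$ be an outgoing solution for $\alpha\sigma$ at the energy $\mu_n$, with $\alpha\ne0$ small. Its component in the channel $n$ is constant near both ends. Hence $\Theta^*U_{\alpha\sigma}\psi=0$, and $\psi=\Theta f-G^\flat(0)U_{\alpha\sigma}\psi$ for some $f\in\Ran P_n$, where $G^\flat$ comes from $G^+$. This gives $\D(\alpha,0)f=0$. By Lemma~\ref{Lthr} it suffices to show that $\D_0$ is invertible.

For $j<n$ we have $\Im c_j=-\frac12k_j|\hat\sigma(k_j)|^2<0$, and for $j>n$ we have $c_j>0$. So $(f,\D_0f)=0$ implies $P_jTf=0$ for all $j\neq n$. Then $Tf\in\Ran P_n\subset H_0^1(\omega)$.

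The eigenfunction $f$ is $C^1$ up to the arc in (A), and both $f$ and $Tf$ vanish there. On a part of the arc the vector field $T$ is transversal, so the Cauchy data of $f$ vanish on that part. By unique continuation $f=0$.
\end{proof}

\subsection{Eigenvalues between the thresholds}

\begin{Proposition}\label{Pgen}
Assume that $\kappa=0$ or that \emph{(B)} holds. Let $\Lambda\subset(E_1,\infty)$ be a compact interval containing no threshold. The twists regular at all points of $\Lambda$ form an open dense subset of $\Tw$.
\end{Proposition}

\begin{proof}
Openness is clear. Let $d(\sigma)<\infty$ be the total multiplicity of the eigenvalues of $H_{\sigma,\kappa}$ in $\Lambda$.

\emph{Step 1: reduction to a matrix.} Let $E_0\in\Lambda$ be an eigenvalue of multiplicity $d_0$ for a twist $\sigma_0$. Let $\Psi$ be an isometry of $\C^{d_0}$ onto the eigenspace. By the spectral theorem the pole of $B^{-1}$ at $E_0$ is simple, and
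$$
\mathsf R(z):=B(z,\sigma_0)^{-1}=\frac{\Psi\Psi^*}{E_0-z}+\mathsf R^\flat(z),
$$
with $\mathsf R^\flat$ analytic near $E_0$. For $\sigma$ near $\sigma_0$ put
$$
W(z):=B(z,\sigma)-B(z,\sigma_0),\qquad\F(z):=\Psi^*W(1+\mathsf R^\flat W)^{-1}\Psi .
$$
By Rouch\'e's theorem, $\det(E_0-z+\F(z))$ has exactly $d_0$ zeros near $E_0$.

Let $\psi$ be an eigenfunction for $\sigma$ with eigenvalue $E$ near $E_0$. Letting $z\to E$ in $\psi=\mathsf R(z)B(z,\sigma_0)\psi$, we find $c\in\C^{d_0}$ such that
$$
\psi+\mathsf R^\flat(E)W\psi=\Psi c,\qquad(E_0-E)c=-\Psi^*W\psi .
$$
Thus $(E_0-E+\F(E))c=0$, and $c$ determines $\psi$. So $E$ is a zero of the determinant, of order at least its multiplicity. In particular, $d$ is upper semicontinuous.

Given a non-empty open subset of $\Tw$, let $\sigma_0$ minimize $d$ on it. The minimizers form an open set, so we may assume $\sigma_0\in C_0^\infty(I)$. We must show that $d(\sigma_0)=0$. Suppose instead that $E_0\in\Lambda$ is an eigenvalue. By minimality,
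\begin{equation}\label{real}
\text{for all $\sigma$ near $\sigma_0$, the $d_0$ zeros near $E_0$ are real.}
\end{equation}

\emph{Step 2: a probe in the tail.} Choose an open interval $J$ with $\overline J\subset I$, lying at a positive distance to the right of $\supp\sigma_0\cup\supp\kappa$. Let $\zeta\in C_0^\infty(J)$ and
$$
\sigma=\sigma_0+\delta\zeta(\cdot-\ell),\qquad\ell>0 .
$$
Enlarging $I'$ when necessary, we can define $\F$ for every $\ell>0$ and small $\delta$. After a translation we have $W=U_{\delta\zeta}$. The matrix $\F$ involves only the restrictions $\Psi_\ell$ and $\mathsf R_\ell^\flat$ of $\Psi$ and $\mathsf R^\flat$ to $J+\ell$, which we translate back to $J$.

Let $Z(\delta,\ell)$ be the sum of $z-E_0$ over the $d_0$ zeros. The argument principle gives
\begin{equation}\label{Z}
Z=\sum_{q\ge1}\frac1{q!}\,\partial_z^{q-1}\tr\F(z)^q\Big|_{z=E_0}=\sum_{p\geq1}Z_p(\ell)\,\delta^p .
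\end{equation}
Since $\F=O(\delta)$, only the terms with $q\le p$ contribute to $Z_p$.

To the right of the deformation, every eigenfunction is a series $\sum e^{-\gamma_js}f_j$ over the closed channels, with $f_j\in\Ran P_j$. By unique continuation this series is not zero. Let $\gamma_*$ be the smallest rate that occurs in the eigenspace. Then, for some $c>0$,
$$
e^{\gamma_*\ell}\,\Psi_\ell=\Psi_\infty+O(e^{-c\ell}),
$$
where $\Psi_\infty\neq0$ and each element of its range has the form $e^{-\gamma_*s}f$.

Next, write $B(z,\sigma_0)=G^+(z)^{-1}+U_0(z)$. The term $U_0$ is supported in the deformed part of the tube, and
$$
\mathsf R=G^+-G^+(U_0-U_0\mathsf RU_0)G^+ .
$$
Expanding the two outer factors in channels, we obtain
$$
\mathsf R_\ell(z)=G^+(z)+\sum_{j,j'}e^{i(k_j(z)+k_{j'}(z))\ell}\,\mathsf R_{jj'}(z).
$$
The operators $\mathsf R_{jj'}$ are independent of $\ell$ and have at most a simple pole at $E_0$. Their norms are summable, uniformly on a small circle around $E_0$, because $J$ is separated from the deformation.

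It follows that each $Z_p$ is real-analytic on $(0,\infty)$. By \eqref{real} it is real for small $\ell$. Hence it is real for all $\ell>0$.

\emph{Step 3: sending the probe to infinity.} Let $\mathcal N$ be the class of functions of $\ell$ of the form
$$
\sum_{\nu>0}p_\nu(\ell)\,e^{i\nu\ell}+O(e^{-c\ell}),
$$
with finitely many polynomials $p_\nu$ and some $c>0$. This class is closed under sums and products. By Step~2, every Taylor coefficient of $\mathsf R_\ell^\flat-G^+$ at $E_0$ belongs to $\mathcal N$. The terms with $q\geq2$ in \eqref{Z} contribute $O(\ell^Ce^{-4\gamma_*\ell})$ to $Z_p$. Therefore $e^{2\gamma_*\ell}Z_p(\ell)\in t_p+\mathcal N$, where
$$
\sum_pt_p\delta^p=\tr\Psi_\infty^*X\Psi_\infty,\qquad X:=U_{\delta\zeta}\big(1+G^+(E_0)U_{\delta\zeta}\big)^{-1}.
$$
An exponential polynomial with real frequencies that tends to zero vanishes identically. Since $Z_p$ is real, $t_p$ is real.

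Now $\Im X=-X^*(\Im G^+)X$, and $\Im G^+$ is the non-negative operator with kernel $\sum_{j\text{ open}}(2k_j)^{-1}\cos k_j(s-s')\,P_j$. So $\Im\tr\Psi_\infty^*X\Psi_\infty=0$ implies
$$
(e^{ik_js}f',X\Psi_\infty c)=0
$$
for every open $j$, every $f'\in\Ran P_j$ and every $c\in\C^{d_0}$.

Take $f\ne0$ with $e^{-\gamma_*s}f\in\Ran\Psi_\infty$. We have verified \eqref{amp} for $F=\C f$. By Lemma~\ref{Lchain}, $\Hs(\C f)\perp\Ran P$. Taking adjoints of chains, we get $f\perp\Hs(\Ran P)$.

Under (B) this is impossible, because $\Hs(\Ran P)=L^2(\omega)$ by Lemma~\ref{Lirr}. If $\kappa=0$, use \eqref{reduce}. On $L^2(\R;\Hs(\Ran P)^\perp)$ the operator $H_{\sigma_0}$ is bounded below by the first closed threshold, which exceeds $E_0$. So all eigenfunctions for $E_0$ take values in $\Hs(\Ran P)$, and $f\in\Hs(\Ran P)$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{T2} and~\ref{T3}}

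Let $\mathcal O$ be the set of twists that are regular, for $\kappa=0$, at every point of $[0,R]$. It is open.

By Lemma~\ref{Lreg}, every non-empty open subset of $\Tw$ contains a smaller one whose elements are regular on a fixed neighbourhood of the thresholds in $[0,R]$. Every twist is regular below $E_1$, since $H_\sigma\ge E_1$. The remaining energies are covered by finitely many intervals to which Proposition~\ref{Pgen} applies. Hence $\mathcal O$ is dense.

Bending changes $B(E,\sigma)$ by $O(\|\kappa\|_\infty)$ in norm, uniformly for $E\in[0,R]$. So each $\sigma\in\mathcal O$ stays regular on $[0,R]$ when $\|\kappa\|_\infty$ is small. Since $H_{\sigma,\kappa}\ge0$, this proves the first claim of Theorem~\ref{T2}. The second follows by intersecting the sets $\mathcal O$ over integer $R$.

For Theorem~\ref{T3}, exhaust the complement of the thresholds in $(E_1,\infty)$ by countably many compact intervals and apply Proposition~\ref{Pgen}. \qed

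\section{Conclusions}

The repulsive effect of twisting is unconditional at the bottom of the spectrum, where the Hardy inequality holds for every non-trivial local twist. At higher energies it is only generic. The reason is visible in Lemma~\ref{Lthr}. The coefficients $c_j$ of the higher channels are positive, and at the first threshold there are no others. At a higher threshold the open channels contribute too, and an oscillating twist makes their contribution attractive.

Some questions remain open. We do not know whether a compactly supported twist can produce infinitely many eigenvalues, or whether every sufficiently high energy is an eigenvalue for some twist. For strongly bent tubes, our argument does not exclude eigenvalues located exactly at thresholds, and it does not cover cross-sections with a discrete rotational symmetry.

\appendix
\section{Asymmetric cross-sections}

\begin{Lemma}\label{Lirr}
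Under \emph{(B)}, $\Hs(F)=L^2(\omega)$ for every $F\neq\{0\}$.
\end{Lemma}

\begin{proof}
Let $\Pi$ be the projection onto $\Hs(F)$. It commutes with $A$ and $T$. For real $\lambda\neq0$ it therefore commutes with the orthogonal projection $N_\lambda$ onto
$$
\big((T-\lambda)H_0^1(\omega)\big)^\perp=\{u\in L^2(\omega)\ |\ \partial_\varphi u=\lambda u\}.
$$
The circles about the origin cut $\omega$ into full circles and arcs. The operator $N_\lambda$ vanishes on the full circles, and on each arc it is the projection onto $e^{\lambda\varphi}$. If $\vartheta$ denotes the angular length of the arc, then
$$
N_1N_{-1}N_1=(\vartheta/\sinh\vartheta)^2N_1 .
$$

By (B), the arcs with $\pi<\vartheta<2\pi$ occur for $r$ in a non-empty interval $(r_0,r_1)$, one for each radius. Their length is strictly decreasing in $r$. The corresponding spectral subspace of $N_1N_{-1}N_1$ consists of the functions $g(r)e^\varphi$ on these arcs. There the operator is multiplication by an injective function of $r$. Hence $\Pi$ acts on this subspace as multiplication by the indicator of a measurable set of radii.

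So for $\Pi'=\Pi$ or $\Pi'=1-\Pi$ there is a set $\mathsf B\subset(r_0,r_1)$ of positive measure such that $\Ran\Pi'$ contains $g(r)e^\varphi$ for all bounded $g$ supported in $\mathsf B$. Applying $N_\lambda$, we see that it contains all $g(r)e^{\lambda\varphi}$ as well. These functions are total in $L^2(\omega_{\mathsf B})$, where $\omega_{\mathsf B}$ is the union of the chosen arcs with $r\in\mathsf B$.

Every eigenfunction of $A$ in $\Ran(1-\Pi')$ thus vanishes on a set of positive measure. Being analytic, it is zero. Therefore $\Pi'=1$, and $\Pi\neq0$ forces $\Pi=1$.
\end{proof}

\end{document}
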